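\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\actson}{\curvearrowright}

\begin{document}

\begin{center}
{\LARGE\bf Class sums and the center of a twisted\\[0.5ex]
locally compact group von Neumann algebra}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Vaes found a locally compact group $\cG$ whose von Neumann algebra $L(\cG)$ is a factor, although one of its cocycle twists $L_\om(\cG)$ has a diffuse center. We give a short and elementary proof of his theorem. The cocycle is explicit and continuous, and we obtain central unitaries by integrating over conjugacy classes.
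\end{abstract}

\section{Introduction}

For a discrete group $\Lambda$, the center of $L(\Lambda)$ is generated by the sums over the finite conjugacy classes. By Kleppner's work \cite{Kle62}, the center of a twisted group von Neumann algebra $L_\om(\Lambda)$ has a similar description, by weighted sums over those finite classes that are $\om$-regular. In particular, no cocycle twist can destroy the factoriality of $L(\Lambda)$.

Vaes discovered in \cite{Vae25} that this breaks down for locally compact groups, and De Commer and Krajczok used his example in \cite{DCK24} to show that a braided tensor product of factors need not be a factor. The purpose of this note is to give a direct proof of \cite[Theorem A]{Vae25}. The result is stated there for odd $p$ and with a Borel cocycle. Our argument covers every prime and gives a continuous cocycle.

\begin{letterthm}\label{thm.main}
Let $p$ be any prime. Put $G = \Q_p^2 \rtimes \SL_2(\Q)$, where $\SL_2(\Q)$ is discrete, and put $K = \Z_p^2$. The restricted product $\cG = \prod'_{k \in \N} (G,K)$ has a factorial group von Neumann algebra $L(\cG)$, and there is a continuous $2$-cocycle $\om : \cG \times \cG \to \T$ for which the center of $L_\om(\cG)$ is diffuse.
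\end{letterthm}

The idea is that class sums still work. The set $\Q_p^2 \times \{-I\}$ is a noncompact conjugacy class of $G$. The integral of the regular representation over this class diverges. After twisting with the symplectic form, the same integral converges to a central unitary. Each of the infinitely many copies of $G$ in $\cG$ contributes one such unitary, and this makes the center diffuse.

In \cite{Vae25}, the cocycle is obtained indirectly. One constructs an action of $\cG$ on an auxiliary crossed product, proves that this algebra is a type~I factor, lifts the action to a Borel projective representation, and computes the center by Takesaki duality. That method applies to further examples and identifies the entire center, which we do not attempt. For Theorem \ref{thm.main}, we replace all of these steps by one computation with the orthogonality of characters, in Lemma \ref{lem.central}.

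Several ingredients are taken from earlier work. The group and the role of the matrix $-I$ are due to Vaes, and our formula for $\om$ is that of an auxiliary cocycle in the proof of \cite[Lemma 3]{Vae25}. As he does, we deduce the factoriality of $L(\cG)$ from freeness and ergodicity, with a shorter argument for the latter. Behind the convergence of our class sums is a $p$-adic version of a familiar fact from quantum mechanics: the integral of all Weyl operators is a multiple of the parity operator, see \cite{Gro76,Roy77}. We do not assume this fact.

\section{Proof of Theorem \ref{thm.main}}

We first write down $\om$. We then construct central unitaries of $L_\om(\cG)$ in Lemma \ref{lem.central} and prove the factoriality of $L(\cG)$ in Lemma \ref{lem.factor}.

We have $\cG = V \rtimes \Gamma$, with product $(x,g)(y,h) = (x+gy,gh)$, where
$$V = {\prod_{k \in \N}}' (\Q_p^2,K) \quad\text{and}\quad \Gamma = \bigoplus_{k \in \N} \SL_2(\Q) \; .$$
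The countable group $\Gamma$ acts coordinatewise on $V$. It preserves the Haar measure, because all determinants equal $1$. Choose a character $\psi : \Q_p \to \T$ with kernel $\Z_p$ and put
$$\Om(x,y) = \prod_{k \in \N} \psi(\det(x_k,y_k)) \quad\text{for $x,y \in V$.}$$
All but finitely many factors equal $1$. The map $\Om$ is a continuous $\Gamma$-invariant bicharacter with $\Om(x,x) = 1$, so that $\Om(x,-y) = \Om(y,x)$. We use the standard facts that $\psi \circ \det$ identifies $\Q_p^2$ with its Pontryagin dual, with $K$ being its own annihilator, and that $\Om$ therefore identifies $V$ with $\widehat{V}$, see \cite[Sections 2.2 and 3.2]{Tat67}. Define
$$\om((x,g),(y,h)) = \Om(x,gy) \; .$$
This is a continuous $2$-cocycle: for three elements $(x,g)$, $(y,h)$, $(w,l)$, both sides of the cocycle identity equal $\Om(x,gy) \, \Om(x,ghw) \, \Om(y,hw)$.

By definition, $L_\om(\cG)$ is generated by the unitaries $(\lambda(s)\xi)(t) = \om(s,s^{-1}t) \, \xi(s^{-1}t)$ on $L^2(\cG)$. They depend strongly continuously on $s \in \cG$ and satisfy
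\begin{equation}\label{eq.rule}
\lambda(x,g) \, \lambda(y,h) = \Om(x,gy) \, \lambda(x+gy,gh) \; .
\end{equation}
Write $L^2(\cG) = \bigoplus_{h \in \Gamma} H_h$ with $H_h = L^2(V \times \{h\})$, and note that $\lambda(x,g) H_h = H_{gh}$. Let $\eps_k$ be the central element of $\Gamma$ that equals $-I$ in position $k$ and $I$ elsewhere.

\begin{lemma}\label{lem.central}
For every $k \in \N$, the center of $L_\om(\cG)$ contains a self-adjoint unitary $z_k$ such that $z_k H_h \subset H_{\eps_k h}$ for all $h \in \Gamma$.
\end{lemma}

\begin{proof}
Identify $\Q_p^2$ with the $k$'th coordinate subgroup of $V$ and normalize its Haar measure by $|K| = 1$. For $x \in \Q_p^2$, put $r_x = \lambda(x,\eps_k)$ and $u_x = \lambda(x,e)$. By \eqref{eq.rule},
\begin{equation}\label{eq.product}
r_x r_y = \Om(y,x-y) \, u_{x-y} \quad\text{for all $x,y \in \Q_p^2$.}
\end{equation}
In particular $r_x^2 = 1$, so that $r_x$ is self-adjoint. The compact open subgroups $B < \Q_p^2$ are directed by inclusion and their union is $\Q_p^2$. We will define $z_k$ as the strong limit of the net of self-adjoint elements
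$$a_B = \int_B r_x \, dx \in L_\om(\cG) \; .$$

\emph{Convergence.} Let $K \subset B \subset A$ be compact open subgroups and denote by $B^\perp \subset K$ the annihilator of $B$ in $\Q_p^2$ with respect to $\Om$. The finite groups $B/K$ and $K/B^\perp$ are dual to each other, so that $|B| = |B^\perp|^{-1}$. Using \eqref{eq.product}, the substitution $t = x-y$ and the orthogonality of characters of $B$, we find that
\begin{equation}\label{eq.key}
a_A a_B = \int_A \Bigl( \int_B \Om(y,t) \, dy \Bigr) u_t \, dt = \frac{1}{|B^\perp|} \int_{B^\perp} u_t \, dt =: q_B \; .
\end{equation}
Being an average of unitaries, $q_B$ has norm at most $1$. If $B \supset p^{-n} K$, then $B^\perp \subset p^n K$. So, $q_B \to 1$ strongly, by the continuity of $t \mapsto u_t$.

Taking $A = B$ in \eqref{eq.key} gives $a_B^2 = q_B$ and thus $\|a_B\| \leq 1$. Taking adjoints gives $a_B a_A = q_B$. Therefore,
$$\|(a_A - a_B)\xi\|^2 = \langle (q_A - q_B) \xi , \xi \rangle \quad\text{for all $\xi \in L^2(\cG)$ and $K \subset B \subset A$.}$$
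The net $(a_B)$ is thus strongly Cauchy. Its limit $z_k \in L_\om(\cG)$ is self-adjoint and satisfies $z_k^2 = \lim_B q_B = 1$. Since every $r_x$ maps $H_h$ into $H_{\eps_k h}$, so does $z_k$.

\emph{Centrality.} Fix $(y,g) \in \cG$ and view the coordinate $y_k \in \Q_p^2$ as an element of $V$, so that $\eps_k y = y - 2y_k$. For $x \in \Q_p^2$, we have $\Om(gx+2y_k,\eps_k y) = \Om(gx+2y_k,-y_k) = \Om(y,gx)$. Hence, by \eqref{eq.rule},
$$\lambda(y,g) \, r_x = \Om(y,gx) \, \lambda(y+gx,g\eps_k) = r_{gx+2y_k} \, \lambda(y,g) \; .$$
As soon as $B$ is so large that $y_k \in gB$, integration over $x \in B$ gives $\lambda(y,g) \, a_B = a_{gB} \, \lambda(y,g)$. Since $B \mapsto gB$ is an order automorphism of our directed set, also $a_{gB} \to z_k$. We conclude that $z_k$ commutes with $\lambda(y,g)$.
\end{proof}

For the untwisted algebra, we use the classical theorem of Murray and von Neumann that $L^\infty(X) \rtimes \Gamma$ is a factor for every essentially free, ergodic, measure preserving action of a countable group $\Gamma$ on a standard $\sigma$-finite measure space $X$, see e.g.\ \cite[Section V.7]{Tak79}.

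\begin{lemma}\label{lem.factor}
The von Neumann algebra $L(\cG)$ is a factor.
\end{lemma}

\begin{proof}
The identification $\widehat{V} \cong V$ given by $\Om$ is $\Gamma$-equivariant, so the Fourier transform yields $L(\cG) \cong L^\infty(V) \rtimes \Gamma$. If $g \in \Gamma$ and $g_k \neq I$, the $k$'th coordinate of every fixed point of $g$ lies in the proper subspace $\ker(g_k - I)$ of $\Q_p^2$, which has measure zero. So, $\Gamma \actson V$ is essentially free.

To prove ergodicity, write $V = R \times R$ with $R = \prod'_{k \in \N} (\Q_p,\Z_p)$ and let $F \in L^\infty(V)$ be $\Gamma$-invariant. The countably many shears $(a,b) \mapsto (a+tb,b)$, $t \in \bigoplus_k \Q$, belong to $\Gamma$. So, for a.e.\ $b \in R$, the element $F(\cdot,b) \in L^\infty(R)$ is invariant under translation by $\bigoplus_k \Q b_k$. For a.e.\ $b$, all $b_k$ are nonzero and this subgroup is dense in $R$. Translation being weak$^*$ continuous, $F(\cdot,b)$ is then essentially constant. By symmetry, $F(a,\cdot)$ is essentially constant for a.e.\ $a \in R$. By Fubini's theorem, $F$ is essentially constant.
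\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
By Lemma \ref{lem.factor}, it only remains to show that the center of $L_\om(\cG)$ has no minimal projection. Take $z_k$ as in Lemma \ref{lem.central}. Since the $\eps_k$ are distinct, for any $h,h' \in \Gamma$, we have $z_k H_h \perp H_{h'}$ for all but at most one $k$. Thus, $z_k \to 0$ weakly. A minimal projection $f$ of the center would satisfy $z_k f = \pm f$ for every $k$, so that $|\langle z_k \xi,\xi \rangle| = 1$ for every $k$ and every unit vector $\xi$ in the range of $f$. This contradiction ends the proof.
\end{proof}

\end{document}
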